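\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stable and unstable encapsulated vortices\\ for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planar nonlinear Schr\"odinger equations with a focusing-defocusing nonlinearity have spinning standing waves that consist of a vortex enclosed by a circular kink. Pego and Warchall conjectured that for every such nonlinearity and every spin, the nodeless waves are spectrally stable when their frequency is close to that of the kink. We prove that for each nonlinearity this holds for all but finitely many spins. We also prove that the conjecture is false as stated. For any $M$ there is a polynomial focusing-defocusing nonlinearity for which all nodeless waves with spin $2\le|m|\le M$ near the kink frequency are unstable, with growth rates bounded away from zero.

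Both results come from reducing the eigenvalue problem to one for the central vortex, whose energy we estimate by sums of squares that contain a free function.
\end{abstract}

\section{Introduction}

Whether a medium can hold a vortex without external confinement is an old question in optics and in the theory of quantum liquids. A focusing medium tends to break a spinning ring into fragments. If focusing gives way to defocusing at larger amplitude, a wave of large mass behaves like a liquid drop, and surface tension is expected to keep a vortex of any degree intact. We determine how far this expectation is correct at the level of spectral stability.

The equation is
\begin{equation}\label{nls}
-i\,\partial_tu-\Delta u=h(|u|^2)u,\qquad u\colon\R^{2+1}\to\C,
\end{equation}
where $h$ is real and $C^1$ with $h(0)=0$. Following Pego and Warchall \cite{PW}, we call $h$ \emph{focusing-defocusing} if it has two properties:
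\begin{itemize}
\item[(i)] For some $a_0>0$, $h'(a^2)>0$ when $0<a<a_0$ and $h'(a^2)<0$ when $a>a_0$.
\item[(ii)] For some $\omega_*>0$ and $a_*>0$, $h(a_*^2)=\omega_*$ and $\int_0^{a_*}(\omega_*-h(s^2))s\,ds=0$.
\end{itemize}
The number $\omega_*$ is the frequency of the one-dimensional kink joining the amplitudes $0$ and $a_*$. The standard example is the cubic-quintic nonlinearity $h(\rho)=\rho-\rho^2$, with $\omega_*=3/16$.

A \emph{nodeless wave} of spin $m\ne0$ is a solution $u=e^{i\omega t+im\theta}w(r)$ with $w>0$ on $(0,\infty)$ and $w(0^+)=w(\infty)=0$. Such waves exist for every $m\neq0$ and $0<\omega<\omega_*$; see \cite{IW} and appendix~\ref{exist}. We do not assume that they are unique. A wave is \emph{spectrally stable} if the equation linearized about it has no spectrum in $\Re\lambda>0$.

For the cubic-quintic equation, Pego and Warchall computed Evans functions and found stable waves with $|m|\le5$ for $\omega$ near $\omega_*$. They also found stable waves with $m=1$ for two other nonlinearities. This led them to conjecture \cite[section 6]{PW} that for \emph{any} focusing-defocusing nonlinearity and \emph{any} spin, nodeless waves are spectrally stable when $\omega$ is close enough to $\omega_*$. We prove the following.

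\begin{theorem}\label{Tstable}
For every focusing-defocusing $h$ there is an $m_0$ with this property. For each $m$ with $|m|\ge m_0$ there is $\omega_m<\omega_*$ such that every nodeless wave with spin $m$ and frequency in $(\omega_m,\omega_*)$ is spectrally stable.
\end{theorem}

\begin{theorem}\label{Tunstable}
For every $M\ge2$ there are a focusing-defocusing polynomial $h$ and $\varepsilon>0$ such that every nodeless wave with $2\le|m|\le M$ and $\omega_*-\varepsilon<\omega<\omega_*$ has an eigenvalue with $\Re\lambda>\varepsilon$. The same holds for every focusing-defocusing nonlinearity within distance $\varepsilon$ of $h$ in $C^1[0,4]$, with $\omega_*$ its own kink frequency.
\end{theorem}

So the conjecture is false, and it cannot be repaired by choosing a branch of waves or by asking that $h$ be generic. The set of spins for which it fails is always finite, but no bound on this set holds for all $h$.

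Stability of spinning cubic-quintic waves was seen numerically in \cite{QM,Tow}, and was attributed to surface tension in \cite{DY}. Similar computations exist for quantum droplets \cite{Li}. Rigorous work includes instability theorems for focusing powers \cite{Miz}, and a conditional result of Cuccagna and Maeda \cite{CM} on nonlinear instability of spectrally stable vortices. We know of no published proof of the conjecture for any spin, and of no counterexample.

Our methods owe much to work on non-localized Ginzburg-Landau vortices. Decompositions of the energy using the translation modes go back to \cite{Mir,dPFK}. Vortices of higher degree have directions of negative energy \cite{OS}, which are counted for degrees two and three in \cite{dP}. Computations show that these vortices split by emitting sound \cite{AS,GC}. That negative energy in the continuous spectrum generically produces instability is known from \cite{Gr,CPV}. To prove Theorem~\ref{Tunstable} we design $h$ so that this mechanism operates inside the drop, and we verify the instability directly.

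Section 2 describes the waves as $\omega\to\omega_*$. Section 3 shows that their stability is decided by the central vortex. Theorem~\ref{Tstable} is proved in section 4 and Theorem~\ref{Tunstable} in section 5. Section 6 comments on the mechanism and on what remains open. Two technical proofs are in the appendix.

\section{Structure of waves near the kink frequency}

By reflection we take $m\ge1$. The profile equation is
\begin{equation}\label{prof}
\Delta_rw-\frac{m^2}{r^2}w=q(w)w,\qquad q(s)=\omega-h(s^2),
\end{equation}
where $\Delta_r=\partial_r^2+r^{-1}\partial_r$. Put $W(s)=\int_0^sq(\sigma)\sigma\,d\sigma$. Solutions that vanish at the origin have the form $dr^m(1+O(r^2))$, and nodeless waves decay exponentially. Differentiating \eqref{prof} gives
\begin{equation}\label{deriv}
\Bigl(-\Delta_r+\frac{m^2+1}{r^2}+W''(w)\Bigr)w'=\frac{2m^2w}{r^3}.
\end{equation}
For any constant $\ell$ we also have
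\begin{equation}\label{en}
e_\ell:=\frac{w'^2}2-W(w)-\frac{m^2(w^2-\ell^2)}{2r^2},\qquad
e_\ell'=-\frac{w'^2}{r}+\frac{m^2(w^2-\ell^2)}{r^3}.
\end{equation}

Call a Lipschitz function $q$ on $[0,2]$ \emph{balanced} if it is $C^1$ apart from finitely many corners, none at $0$ or $1$, is first nonincreasing and then nondecreasing, and satisfies
\[
q(0)>0,\qquad q(1)=W(1)=0,\qquad q'(1)>0.
\]
Then $W>0$ except at $0$ and $1$. If $h$ is focusing-defocusing and $u$ is rescaled so that $a_*=1$, then $\omega_*-h(s^2)$ is balanced. A \emph{vortex} for a balanced $q$ is a solution $U$ of \eqref{prof} with $U(0^+)=0$, $U'>0$ and $U(\infty)=1$.

We write $\tau=\ln r$ and use a dot for $d/d\tau$. The letters $c,C$ denote positive constants.

\begin{lemma}\label{Lvortex}
For a vortex $U$ let $p=\dot U/U$ and $\Pi=\frac12U'^2-W(U)$. Then $\Pi(\infty)=0$ and
\begin{gather}
r^2\dot\Pi=U\dot U(m^2-p),\qquad \dot p=m^2+r^2q(U)-p^2,\label{ric}\\
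r^2\Pi=\tfrac12m^2U^2-2\int_0^rW(U)s\,ds\ \ge\ -\tfrac12m^2(1-U^2).\label{poh}
\end{gather}
In particular $\int_0^\infty W(U)s\,ds\le m^2/4$. Moreover:
\begin{itemize}
\item[(a)] $p\le m+r\sqrt{q(0)}$;
\item[(b)] if $q(U)\ge k\ge0$ on $(0,r]$, then $p\ge m$ and $U'^2\ge\frac45kU^2$ there;
\item[(c)] $\max(p,m)$ is nonincreasing where $q(U)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $U$ is monotone and $U''$ is bounded, $U'\to0$ at infinity. The identities follow by differentiation. The inequality in \eqref{poh} holds because $e_1$ decreases to zero. Since $p=m+O(r^2)$ near zero, comparison in \eqref{ric} gives (a), (c) and $p\ge m$. Finally $v=U'/U$ satisfies $v(0^+)=\infty$ and $v'=m^2/r^2-v/r+q-v^2\ge k-\frac54v^2$, which gives (b).
\end{proof}

In the rest of this section and in section 3, we fix $m$ and consider nodeless waves $w_n$ for coefficients $q_n(s)=\omega_n-h_n(s^2)$ with $h_n$ focusing-defocusing. We assume that $q_n\to q$ with $q$ balanced. By this we mean that the convergence is uniform on $[0,2]$, and that the $q_n'$ are uniformly bounded and converge locally uniformly away from the corners of $q$. Constants are independent of $n$.

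\begin{lemma}\label{Lstruct}
Along a subsequence there are a vortex $U$ for $q$ and radii $R_n\to\infty$ such that:
\begin{itemize}
\item[(a)] $w_n\to U$ in $C^1$ on bounded intervals.
\item[(b)] $w_n(R_n+\cdot)\to\phi$ in $C^1_{\rm loc}(\R)$, where $\phi$ is a kink decreasing from $1$ to $0$ with $\phi'^2=2W(\phi)$.
\item[(c)] For each $\eta>0$ there is $\Lambda$ such that, for large $n$, $|w_n-1|<\eta$ on $[\Lambda,R_n-\Lambda]$ and $w_n<\eta$ on $[R_n+\Lambda,\infty)$.
\item[(d)] $|w_n'|+|w_n''|\le C(r^{-3}+e^{-c(R_n-r)})$ on $[1,R_n]$, and $w_n+|w_n'|\le Ce^{-c(r-R_n)}$ on $[R_n,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s_0>0$ with $q>0$ on $[0,s_0]$, and write $w=w_n$. At a local maximum $q_n(w)\le-m^2/r^2$, so $s_0<\max w\le1+o(1)$. Hence $we^{im\theta}$ is bounded in $C^{1,1/2}(\R^2)$.

By \eqref{en}, $e_0(r)=\int_r^\infty(w'^2/s-m^2w^2/s^3)\,ds\ge-C/r^2$. Suppose $w(r)=s_0$ with $r$ large. Then $|w'(r)|\ge c$, and as $w''$ is bounded, $e_0(r)\ge c/r-C/r^2>0$. If $w'(r)>0$, follow the solution to the left. While $e_0>0$ and $w\le s_0$ we have $w'^2>m^2w^2/r^2$, so $w'$ keeps its sign and $e_0'<0$. This contradicts $e_0(0^+)=0$. Thus beyond some fixed radius, $w$ takes the value $s_0$ only with negative slope, and so at most once. In particular $w$ first reaches $s_0$ at a bounded radius.

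Let $r_n$ be the first critical point of $w$, and let $\ell=w(r_n)$. If $w''(r_n)=0$, then \eqref{deriv} gives $w'''(r_n)<0$, which is incompatible with $w'>0$ to the left. So $r_n$ is a strict local maximum. To its right, $e_\ell$ decreases from $-W_n(\ell)$ as long as $w\le\ell$. Therefore $w$ never returns to the level $\ell$, and $W_n(\ell)<-e_\ell(\infty)=0$. It follows that $\ell\to1$, and then $r_n\to\infty$.

A subsequence of $w_n$ thus converges to a nonzero nondecreasing solution $U\le1$. The strong maximum principle for \eqref{deriv} gives $U'>0$. The bound $e_0\ge-C/r^2$ gives $W(U(\infty))\le0$, so $U(\infty)=1$. This proves (a).

For $r\ge\Lambda$ we have $-C/r^2\le e_0(r)\le e_0(\Lambda)+C/\Lambda^2$. By (a), the right side tends to zero as $n\to\infty$ and then $\Lambda\to\infty$. So any limit of translates $w_n(\rho_n+\cdot)$ with $\rho_n\to\infty$ solves $\phi''=W'(\phi)$, $\phi'^2=2W(\phi)$, $0\le\phi\le1$. It is therefore $0$, $1$ or a kink. Let $R_n>r_n$ be the last point where $w_n=s_0$. Then (b) follows. If $|\rho_n-R_n|\to\infty$, the limit cannot cross $s_0$. It is then $1$ if $\rho_n<R_n$ and $0$ if $\rho_n>R_n$, which proves (c).

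By (c), there is $\Lambda_0$ such that
\begin{equation}\label{convex}
W_n''(w_n)\ge c\quad\text{for }r\ge\Lambda_0,\ |r-R_n|\ge\Lambda_0,
\end{equation}
and $q_n(w_n)\ge c$ for $r\ge R_n+\Lambda_0$. The bounds in (d) follow by using their right sides as barriers in \eqref{deriv} and \eqref{prof}, together with interior derivative estimates.
\end{proof}

\section{Linearization and reduction to the central vortex}

\subsection{The eigenvalue problem}

Consider perturbations
\[
u=e^{i\omega t+im\theta}\bigl(w+e^{\lambda t+ij\theta}y_+(r)+\overline{e^{\lambda t+ij\theta}y_-(r)}\bigr)
\]
with twist index $j\in\mathbb Z$. Put $A=y_-+y_+$, $B=y_--y_+$, $\Psi=(A,B)$ and $\lambda=i\mu$. The linearized equation becomes
\begin{equation}\label{evp}
L_j\Psi=\mu S\Psi,\qquad
L_j=\begin{pmatrix}L_++j^2/r^2&-2mj/r^2\\-2mj/r^2&L_-+j^2/r^2\end{pmatrix},\quad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
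where
\[
L_+=-\Delta_r+m^2/r^2+W''(w),\qquad L_-=-\Delta_r+m^2/r^2+q(w).
\]
By \cite[Lemma 3.1 and Proposition 3.3]{PW}, the spectrum of a localized wave off the imaginary $\lambda$-axis consists of eigenvalues, and these are the values for which \eqref{evp} has a nonzero regular decaying solution for some $j$. By symmetry we may take $j\ge0$, and $\bar\mu$ is an eigenvalue along with $\mu$. So a wave is unstable exactly when \eqref{evp} has a nonreal eigenvalue $\mu$.

Inner products and unmarked norms are those of $L^2(r\,dr)$. Let $Q_j$ be the quadratic form of $L_j$. Its domain $H_j$ has squared norm $\int_0^\infty N_j\,r\,dr$, where
\[
N_j=\sum_\pm\Bigl(|y_\pm'|^2+\bigl(1+(m\pm j)^2/r^2\bigr)|y_\pm|^2\Bigr).
\]
For an eigenfunction, $Q_j(\Psi)=\mu\ip{S\Psi,\Psi}$. Hence
\begin{equation}\label{neutral}
Q_j(\Psi)=\ip{S\Psi,\Psi}=0\quad\text{if $\mu$ is not real.}
\end{equation}
We use the same notation when $w$ is a vortex $U$, writing $Q_j^U$ if necessary. In either case $L_-w=0$, so $\ip{L_-B,B}=\|w(B/w)'\|^2$. This suggests the weaker norm
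\[
\|\Psi\|_X^2=\int_0^1N_j\,r\,dr+\int_1^\infty\Bigl(|A'|^2+|A|^2+w^2|(B/w)'|^2+\frac{|B|^2}{r^2}\Bigr)r\,dr.
\]
For $w=U$ let $X_j$ be the space where this norm is finite; in $X_0$ we admit only pairs with $B=0$. Test functions, meaning pairs in $C_c^\infty(0,\infty)$, are dense in $H_j$ and $X_j$. (A logarithmic cutoff at the origin is needed if $j=m$.) The form $Q_j^U$ extends continuously to $X_j$. If $\chi_0^2+\chi_1^2=1$, we have the localization formula
\begin{equation}\label{ims}
Q_j(\Psi)=Q_j(\chi_0\Psi)+Q_j(\chi_1\Psi)-\|\chi_0'\Psi\|^2-\|\chi_1'\Psi\|^2.
\end{equation}

Now let $w=w_n$ and $R=R_n$ be as in Lemma~\ref{Lstruct}. We separate the displacement of the kink from the rest of the perturbation. Let $Z=\zeta(r/R)w'$, where $\zeta$ is smooth and equals $0$ on $[0,\frac12]$ and $1$ on $[\frac23,\infty)$. Then $\|Z\|^2=(T+o(1))R$ with $T=\int\phi'^2$. Write
\[
A=\gamma Z+\hat A,\qquad\ip{\hat A,Z}=0,\qquad\|\Psi\|_*=\|(\hat A,B)\|_X .
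\]

\begin{lemma}\label{Lgard}
Fix $j\ge0$. There are $\Lambda,c,C$ such that for large $n$ and all $\Psi\in H_j$ (with $B=0$ if $j=0$),
\begin{equation}\label{gard}
G_n(\Psi):=Q_j(\Psi)-(j^2-2)T\frac{|\gamma|^2}{R}\ \ge\ c\|\Psi\|_*^2-C\int_0^\Lambda|\Psi|^2r\,dr.
\end{equation}
For any vortex $U$ there are $\Lambda,c,C$ such that on $X_j$,
\begin{equation}\label{gardU}
Q_j^U(\Psi)\ge c\|\Psi\|_X^2-C\int_0^\Lambda|\Psi|^2r\,dr.
\end{equation}
\end{lemma}

The proof is in appendix~\ref{pfgard}.

\subsection{The energy of a vortex}

The next lemma is used in the proofs of both theorems. The coefficients of $Q_j$ are real, so it suffices to consider real test functions. We abbreviate $W(U)$ to $W$.

\begin{lemma}\label{Lid}
Let $U$ be a vortex and $\Psi$ a real test function. Put $A=\dot U\xi$, $B=Ub$, $D=\dot\xi+j\xi$ and $E=\dot b+jb$. Then
\begin{equation}\label{id}
Q_j(\Psi)=\int\Bigl(\dot U^2D^2+U^2E^2+2jU\dot U(b-m\xi)^2+2(j-1)r^2\dot W\xi^2\Bigr)d\tau.
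\end{equation}
If $Y$ has locally bounded variation and $0\le Y\le\frac56U'^2$, then
\begin{align}
Q_j(\Psi)\ge{}&\int\Bigl(\tfrac1{12}\dot U^2D^2+\tfrac13(j-1)^2r^2Y\xi^2+U^2E^2+2jU\dot U(b-m\xi)^2\Bigr)d\tau\notag\\
&+2(j-1)\int r^2\xi^2\,d(W-Y).\label{star}
\end{align}
\end{lemma}

\begin{proof}
The profile equation is $\ddot U=m^2U+r^2W'(U)$, and it implies $L_+\dot U=-2W'(U)$. With $L_-U=0$ this gives
\[
Q_j=\int\Bigl(\dot U^2(\dot\xi^2+j^2\xi^2)-2r^2\dot W\xi^2+U^2(\dot b^2+j^2b^2)-4mjU\dot U\xi b\Bigr)d\tau.
\]
Complete the squares $D^2$ and $E^2$ and integrate the cross terms by parts. This produces $2j\dot U\ddot U\xi^2+2jU\dot Ub^2$, and \eqref{id} follows from the profile equation.

Now add $0=-2(j-1)\int d(r^2Y\xi^2)$. The last term of \eqref{id} becomes the last term of \eqref{star}, and $\dot U^2D^2$ is replaced by
\[
(\dot U^2-r^2Y)D^2+r^2Y\bigl(D-2(j-1)\xi\bigr)^2.
\]
To finish, use $\dot U^2-r^2Y\ge\frac1{12}\dot U^2+\frac1{10}r^2Y$ and $\frac1{10}D^2+(D-x)^2\ge\frac1{11}x^2$.
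\end{proof}

For $j=1$, \eqref{id} and Fatou's lemma show that $Q_1^U\ge0$ on $X_1$, with equality only for multiples of $(U',mU/r)$. Comparing the centrifugal terms, as in \cite{dP}, we get
\begin{equation}\label{highj}
Q_j^U(\Psi)\ge Q_1^U(\Psi)+(j-1)(j+1-2m)\|\Psi/r\|^2\qquad(j\ge1)
\end{equation}
for test functions. So $Q_j^U$ is positive definite on $X_j$ for $j\ge2m$.

\subsection{Transfer of instability}

\begin{proposition}\label{Pinst}
Suppose that \eqref{evp}, with $w=U$ and $j=2$, has a nonreal eigenvalue $\mu_0$ with eigenfunction $\Psi_0\in H_2$. Then for $w=w_n$ it has eigenvalues $\mu_n\to\mu_0$.
\end{proposition}

\begin{proof}
We may assume $\Im\mu_0>0$. Eigenfunctions for $U$ with $\Im\mu>0$ span a space on which $Q_2^U$ vanishes identically. By \eqref{gardU} and Rellich's theorem this space has finite dimension. So $\mu_0$ is isolated among the eigenvalues. Take a small closed disc about $\mu_0$ that contains no other eigenvalue for $U$. Write $L^n$ for $L_2$ with $w=w_n$, and suppose that along a subsequence the disc contains no spectrum of $SL^n$.

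The potentials in $L^n$ converge boundedly almost everywhere, because $U'>0$. Thus $(SL^n-\mu_0)\Psi_0\to0$, and the resolvent norm at $\mu_0$ tends to infinity. By the maximum principle there are points $\mu_n\to\mu$ on the boundary circle and unit vectors $\Psi_n$ with $(L^n-\mu_nS)\Psi_n\to0$. The $\Psi_n$ are bounded in $H_2$. A nonzero weak limit would be an eigenfunction for $U$, so $\Psi_n\to0$ locally in $L^2$.

Taking imaginary parts gives $\ip{S\Psi_n,\Psi_n}\to0$, and hence $Q_2(\Psi_n)\to0$. Also $\ip{L^n\Psi_n,S\Psi_n}\to\mu$. Therefore, for small $s>0$,
\[
\limsup Q_2(\Psi_n-s\mu S\Psi_n)\le-2s|\mu|^2+Cs^2<0.
\]
But \eqref{gard} shows that the lower limit is nonnegative. This is a contradiction.
\end{proof}

\subsection{Transfer of stability}

\begin{proposition}\label{Pstab}
Suppose that $Q_j^U(\Psi)>0$ for all nonzero $\Psi\in X_j$, for $j=0$ and for all $j\ge2$. Then $w_n$ is spectrally stable for large $n$.
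\end{proposition}

\begin{proof}
We have $|\gamma|\le\|A/r\|\,\|rZ\|/\|Z\|^2\le CR^{1/2}\|A/r\|$. So \eqref{gard} with $j=0$ gives $L_+\ge-C/r^2$, and $Q_j(\Psi)\ge(j^2-2mj-C)\|\Psi/r\|^2$. By \eqref{neutral}, only finitely many $j$ need be considered. Fix one of them.

We claim that for large $n$,
\begin{equation}\label{coer}
G_n(\Psi)\ge c\|\Psi\|_*^2,
\end{equation}
provided that $B=0$ if $j=0$, and that $\Psi$ is orthogonal on $(0,1)$ to $\Psi_0=(w',mw/r)$ if $j=1$. If not, there is a subsequence with $\|\Psi_n\|_*=1$ and $\limsup G_n(\Psi_n)\le0$. By \eqref{gard}, a further subsequence converges locally in $L^2$, and locally weakly in $H^1$, to a nonzero $\Psi\in X_j$. The forms $\tilde G_n=G_n+C\int_0^\Lambda|\cdot|^2r\,dr$ are nonnegative, so
\[
\tilde G_n(\Psi_n)\ge2\Re\tilde G_n(\Psi_n,\Phi)-\tilde G_n(\Phi)
\]
for any test function $\Phi$. Let $n\to\infty$ and then $\Phi\to\Psi$ in $X_j$. We obtain $Q_j^U(\Psi)\le0$. This contradicts the hypothesis if $j\ne1$, and the orthogonality condition if $j=1$. So \eqref{coer} holds.

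Now let $\Psi$ be an eigenfunction for $w_n$ with nonreal $\mu$. If $j\ge2$, then \eqref{neutral} and \eqref{coer} give $\Psi=0$ at once.

\smallskip\noindent\emph{The case $j=0$.}
Here $L_+A=\mu B$ and $L_-B=\mu A$. Thus $A\ne0$ and $\ip{A,w}=0$, and $Q_0(A,0)\le0$ because $L_-\ge0$. Since $|\ip{Z,w}|\ge cR$ and $\|w\|\le CR$, the constraint gives $|\gamma|\le C\|\hat A\|$. Then \eqref{coer} gives $Q_0(A,0)\ge(c-C/R)\|\hat A\|^2>0$, a contradiction.

\smallskip\noindent\emph{The case $j=1$.}
We have $L_1\Psi_0=0$ and $L_1(0,rw)=-2S\Psi_0$. Pairing \eqref{evp} with $\Psi_0$ and then with $(0,rw)$ shows that $\ip{A,rw}=0$.

Let $\zeta_0$ be a smooth function of $r/R$ that equals $1$ for $r\le R/4$ and $0$ for $r\ge R/2$. Write $\Psi=\alpha\zeta_0\Psi_0+\tilde\Psi$, with $\tilde\Psi=(\tilde A,\tilde B)$ orthogonal to $\Psi_0$ on $(0,1)$. The coefficient $\gamma$ is the same for $\Psi$ and $\tilde\Psi$. By Lemma~\ref{Lstruct}(d), $L_1(\zeta_0\Psi_0)$ is $O(R^{-3})$ and is supported in $[R/4,R/2]$. Hence \eqref{neutral} and \eqref{coer} give
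\[
0=Q_1(\Psi)\ge c\|\tilde\Psi\|_*^2-CR^{-1}|\gamma|^2-CR^{-1}|\alpha|\,\|\tilde\Psi\|_*-CR^{-2}|\alpha|^2.
\]
Next, $|\ip{Z,rw}|\ge cR^2$, $\|rw\|\le CR^2$ and $|\ip{\zeta_0w',rw}|\le C\ln R$. So the constraint gives $|\gamma|\le C\|\tilde\Psi\|_*+C|\alpha|R^{-2}\ln R$. Together these yield
\[
\|\tilde\Psi\|_*+|\gamma|\le C|\alpha|/R .
\]
In particular $\alpha\ne0$, and we normalize $\alpha=1$. Then $\|\tilde A\|\le CR^{-1/2}$. Also $\|\tilde B\|\le CR\|\tilde\Psi\|_*\le C$. On $r\le2R$ this is clear from the norm, and on $r\ge2R$ it follows by applying $L_-\ge c$, valid for $r\ge3R/2$, to a cutoff of $\tilde B$. Thus $\|B\|\le C\sqrt{\ln R}$ and $\ip{\tilde A,B}\to0$. Finally $|\ip{\zeta_0w',\tilde B}|\le\|(1+r)\zeta_0w'\|\,\|\tilde B/(1+r)\|\le C/R$. Therefore
\[
\ip{S\Psi,\Psi}=2\Re\ip{A,B}=2m\int\zeta_0^2ww'\,dr+o(1)=m+o(1),
\]
contrary to \eqref{neutral}.
\end{proof}

\section{Vortices of large degree}

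In this section $q=\omega_*-h(s^2)$ is fixed, with $a_*=1$, and constants depend only on $q$.

\begin{proposition}\label{Plarge}
If $m$ is large enough, every vortex $U$ of degree $m$ satisfies the hypothesis of Proposition~\ref{Pstab}.
\end{proposition}

\begin{proof}
Choose $s_0>0$ with $q\ge\frac34q(0)$ on $[0,s_0]$. Let $s_1$ be the first zero of $q$, and fix $s_2\in(s_1,1)$.

\smallskip\noindent\emph{Location of the core boundary.}
Since $\Pi(0^+)=\Pi(\infty)=0$, \eqref{ric} shows that there is a first radius $r_c$ where $p=m^2$, and that $\Pi>0$ on $(0,r_c]$. At $r_c$ we have $\dot p\ge0$, so $r_c^2q(U)\ge m^4-m^2$. Hence
\[
U(r_c)<s_1,\qquad r_c\ge cm^2.
\]
Let $r_*$ be the first radius where $p=\sqrt m$; it exists because $\ln U$ is bounded above. By Lemma~\ref{Lvortex}, $U(r_*)>s_1$, so $r_*>r_c$, and $p\le m$ on $[r_*,\infty)$. It follows from \eqref{ric} that $\Pi<0$ on $[r_*,\infty)$.

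We claim that $W\le\frac56U'^2$ on $(0,r_*]$. This is clear for $r\le r_c$, and it follows from Lemma~\ref{Lvortex}(b) where $U\le s_0$. At the remaining points $1-U\le C\sqrt W$ and $U'\ge s_0\sqrt m/r$. There \eqref{poh} gives
\[
W\le\tfrac12U'^2+\frac{Cm^2\sqrt W}{r^2}\le\tfrac12U'^2+\tfrac14W+\frac C{r^2}\le\Bigl(\frac12+\frac Cm\Bigr)U'^2+\tfrac14W,
\]
which proves the claim for large $m$. At $r_*$ we conclude that
\begin{equation}\label{rstar}
0<\pi_*:=-\Pi(r_*)\le W(U(r_*))\le\frac m{r_*^2},\qquad1-U(r_*)\le Cm^{-3/2}.
\end{equation}

Define the continuous function
\[
Y=W-\pi_*\min(U^2/s_0^2,1)\quad(r\le r_*),\qquad Y=\tfrac12U'^2\quad(r\ge r_*).
\]
By \eqref{rstar}, $Y\ge W/2$ where $U\le s_2$. Also $Y\ge0$ elsewhere, since $W$ decreases beyond $s_2$. So \eqref{star} applies. The measure $d(W-Y)$ is nonnegative for $r<r_*$, and
\begin{equation}\label{outer}
r^2\,d(W-Y)=-U\dot U(m^2-p)\,d\tau\qquad(r>r_*).
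\end{equation}

\smallskip\noindent\emph{The case $j=0$.}
By \eqref{outer}, the last integral in \eqref{star} contributes a negative amount only where $U<s_0$. There its integrand is $-4\pi_*s_0^{-2}pU^2r^2\xi^2$. Now $Y\ge cU^2$, and $\pi_*p\le m(m+Cr_*)/r_*^2\le C/m$. Hence $Q_0\ge\frac14\int_{r<r_*}r^2Y\xi^2\,d\tau$ for large $m$.

\smallskip\noindent\emph{The case $2\le j<2m$.}
Use \eqref{outer} and the inequality $2j(b-m\xi)^2-2(j-1)m^2\xi^2\ge-2j^2b^2$. We get
\[
Q_j\ge\cP-2j^2\int_{r>r_*}U\dot Ub^2\,d\tau,
\]
where
\[
\cP=\int U^2E^2\,d\tau+\int_{r<r_*}\Bigl(\tfrac13(j-1)^2r^2Y\xi^2+2jU\dot U(b-m\xi)^2\Bigr)d\tau.
\]
Where $s_1\le U\le s_2$ we have $r\ge cm^2$, $Y\ge c$ and $\dot U\le Cr$, so that $r^2Y\ge cm^2\dot U$. Thus $\cP\ge cj\int_{s_1}^{s_2}b^2\,dU$, and $b^2\le C\cP/j$ at some point of this interval. Integrating $\dot b+jb=E$ forward from that point gives $b^2\le C\cP/j$ for all $r\ge r_*$. By \eqref{rstar},
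\[
Q_j\ge(1-Cjm^{-3/2})\cP\ge\cP/2 .
\]

In both cases $Q_j$ dominates a positive multiple of the squared $L^2$ norm on the interval where $s_1\le U\le s_2$. This extends to $X_j$ by density. If $Q_j(\Psi)=0$, then $\Psi$ minimizes $Q_j$, so it solves $L_j\Psi=0$. It vanishes on an interval and hence everywhere. The case $j\ge2m$ is covered by \eqref{highj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstable}]
Let $m$ be as in Proposition~\ref{Plarge}. A sequence of unstable waves with $\omega_n\to\omega_*$ would contradict Lemma~\ref{Lstruct} and Proposition~\ref{Pstab}.
\end{proof}

\section{A nonlinearity with unstable waves}

\subsection{The model and its vortices}

For small $\delta>0$ let $\delta_2=\delta+\delta^2$, and define
\[
q^\delta(s)=\begin{cases}\delta^{-5},&0\le s\le\delta,\\-1,&\delta_2\le s\le1-\delta,\\(s-1)/\delta,&1-\delta\le s\le2.\end{cases}
\]
On $[\delta,\delta_2]$ we interpolate piecewise linearly with one corner at the midpoint, choosing the value there so that $W(1)=0$. This value is asymptotic to $-\delta^{-6}$, so $q^\delta$ is balanced. The number $P=W(\delta_2)$ lies in $(\frac14,\frac12)$. We have $W\ge P$ on $[\delta,\delta_2]$, since $W$ rises and then falls there.

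Fix $m\ge2$. From now on constants depend only on $m$ unless we say otherwise. Let $U$ be \emph{any} vortex for $q^\delta$. Let $r_1<r_2<r_3$ be the radii where $U=\delta$, $\delta_2$, $1-\delta$, and put $z=r_1\delta^{-5/2}$. Let $\varrho$ be the first positive zero of $J_m'$, where $J_m$ is the Bessel function. Define $U_0=J_m/J_m(\varrho)$ on $(0,\varrho]$ and $U_0=1$ beyond.

\begin{lemma}\label{Lmodel}
For small $\delta$ we have $1\le z\le C$ and $p\le C$. On $[r_2,\infty)$ we have $p\le m$ and $\Pi\le0$. Also $r_3>1$, and
\begin{equation}\label{tanh}
p\ge\sqrt3\tanh\bigl(\sqrt3\ln(r/r_2)\bigr)\qquad(r_2\le r\le1).
\end{equation}
As $\delta\to0$, $r_2\to0$, $r_3\to\varrho$, and $U\to U_0$ in $C^1_{\rm loc}(0,\infty)$.
\end{lemma}

\begin{proof}
Let $I=\int_0^{r_1}Ws\,ds$. On $(0,r_1)$ we have $W=\frac12\delta^{-5}U^2$ and $p\le m+z$. Hence $U\ge\delta(r/r_1)^{m+z}$, and
\begin{equation}\label{Ibd}
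\frac{\delta^2z^2}{4(m+z+1)}\le I\le\frac{\delta^2z^2}4 .
\end{equation}
Since $I\le m^2/4$, we get $z\le C\delta^{-2}$. Then $r_1^2P\le\frac12\delta^5z^2\le C\delta I\le I$. Apply \eqref{poh} at $r_2$, using $W\ge P$ on $[r_1,r_2]$:
\[
\dot U(r_2)^2\le m^2\delta_2^2+2r_1^2P-4I\le m^2\delta_2^2-2I .
\]
Thus $p(r_2)<m$ and $I\le C\delta^2$, and \eqref{Ibd} gives $z\le C$. Beyond $r_2$ we have $p\le m$, so $\Pi$ increases to zero. While $q(U)\ge0$ we have $p\ge m$, hence $r\le2r_1$ and $p\le m+2z$. Lemma~\ref{Lvortex}(c) then gives $p\le C$ everywhere.

Let $r_*$ be the first point of $[r_1,r_2]$ where $\Pi\le0$. Between $r_1$ and $r_*$ we have $rW\le\frac12\dot UU'\le C\delta U'$. So \eqref{poh} and \eqref{Ibd} give
\[
\frac{m^2\delta^2}4\le\int_0^{r_*}Ws\,ds\le\frac{\delta^2z^2}4+C\delta^3,
\]
and $z\ge1$.

The inequality $\frac12P(r_2^2-r_1^2)\le m^2/4$ bounds $r_2$. On $[r_2,r_3]$, $U$ is a positive solution of Bessel's equation, whose solutions oscillate, so $r_3$ is bounded too. Since $1-\delta\le\delta_2(r_3/r_2)^m$, we have $r_3/r_2\to\infty$ and $r_2\to0$. On $[r_3,\infty)$ we have $U'^2\le2W\le\delta$, so $p(r_3)\to0$. For $r_2\le r\le\min(1,r_3)$, \eqref{ric} gives $\dot p\ge3-p^2$ and hence the inequality \eqref{tanh}. This forces $r_3>1$.

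Along a subsequence $r_3$ converges. Below the limiting radius, $U$ tends to a bounded nondecreasing solution of Bessel's equation that ends with value $1$ and slope $0$. This identifies the limits.
\end{proof}

\subsection{Positivity in the core}

The potential in $L_2$ is very large, and of both signs, for $r<r_2$. The next lemma shows that it nevertheless traps no negative energy.

\begin{lemma}\label{Lcore}
For small $\delta$ and real $\Psi\in H_2$ supported in $r\le\frac18$,
\[
Q_2(\Psi)\ge\frac1{24}\int\Bigl(\dot U^2D^2+U^2E^2+U\dot U(b-m\xi)^2\Bigr)d\tau .
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume $\Psi$ is a test function. With $r_*$ as in the last proof, take
\[
Y=W\ \text{ on }(0,r_*),\qquad Y=\tfrac12U'^2\ \text{ on }(r_*,r_2),\qquad Y=0\ \text{ on }(r_2,\infty).
\]
Lemma~\ref{Lvortex}(b) gives $W\le\frac58U'^2$ on $(0,r_1)$, and $\Pi>0$ on $(r_1,r_*)$. So \eqref{star} applies. The jumps of $W-Y$ are upward. The measure $r^2d(W-Y)$ is at least $-m^2U\dot U\,d\tau$ on $(r_*,r_2)$, and equals $-r^2U\dot U\,d\tau$ on $(r_2,1)$. Using $2m^2\xi^2\le3(b-m\xi)^2+6b^2$, and $p\le m$ beyond $r_2$, we find
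\begin{equation}\label{coreerr}
Q_2\ge\cP-6\int_{r_1<r<r_2}U\dot Ub^2\,d\tau-\frac6m\int_{r>r_2}r^2B^2\,d\tau,
\end{equation}
where now
\[
\cP=\int\Bigl(\tfrac1{12}\dot U^2D^2+\tfrac13r^2Y\xi^2+U^2E^2+U\dot U(b-m\xi)^2\Bigr)d\tau .
\]

On $[r_1/e,r_1]$ the quantities $U^2$, $U\dot U$ and $r^2Y$ are all at least $c\delta^2$, by Lemma~\ref{Lmodel}. So $b^2\le C\cP/\delta^2$ at some point of this interval. Integrating $\dot b+2b=E$ forward extends this bound to $[r_1,r_2]$. Since $\delta_2^2-\delta^2\le3\delta^3$, the first error in \eqref{coreerr} is at most $C\delta\cP$.

For the second error, integrate $\dot B+(2-p)B=UE$ backward from $r=\frac18$. For $\ln r_2\le\tau\le\tau'\le0$, \eqref{tanh} gives $\exp\int_\tau^{\tau'}(2-p)\le2e^{(\tau'-\tau)/2}$. The Cauchy-Schwarz inequality then gives $B^2\le\cP/(2r)$ on $[r_2,\frac18]$. So the second error is at most $\frac3{16}\cP$, and $Q_2\ge\cP/2$.
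\end{proof}

\subsection{Unstable eigenvalues}

We first find an eigenfunction of nonpositive energy, by a finite-dimensional form of Pontryagin's argument.

\begin{lemma}\label{Lneg}
For small $\delta$ there are $\mu\in\C$ and a nonzero $\Psi\in X_2$ with $L_2\Psi=\mu S\Psi$ on $(0,\infty)$ and $Q_2(\Psi)\le0$. If $\mu\ne0$, then $\Psi\in H_2$.
\end{lemma}

\begin{proof}
In \eqref{id} take $\xi=\chi r^{-2}$ and $b=m\xi$. Here $\chi$ is a cutoff equal to $1$ for $|\tau|\le N$ and $0$ for $|\tau|\ge2N$, with $|\dot\chi|\le C/N$. As $\delta\to0$, the energy tends to
\[
\int(\dot U_0^2+m^2U_0^2)r^{-4}\dot\chi^2\,d\tau-2\int_0^\varrho\chi^2U_0U_0'r^{-2}\,dr .
\]
Since $m\ge2$, the first term is $O(1/N)$, so the sum is negative for large $N$. Thus $Q_2$ takes a negative value when $\delta$ is small. Fix such a $\delta$ for the rest of the proof.

Choose increasing finite-dimensional spaces $V_k\subset C_c^\infty(0,\infty)$ such that every element of $C_c^\infty$ is a $C^1$ limit of elements of $\bigcup V_k$ supported in a fixed compact set. The form $\ip{S\cdot,\cdot}$ is nondegenerate on $V_k^2$. Consider the eigenvalue problem
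\[
Q_2(\Psi,\Phi)=\mu\ip{S\Psi,\Phi}\quad\text{for all }\Phi\in V_k^2 .
\]
Suppose every eigenvector had $Q_2>0$. Then all eigenvalues would be real. There would be no Jordan chains, since the first vector of a chain has $\ip{S\Psi,\Psi}=0$. The eigenspaces would be $Q_2$-orthogonal and would span $V_k^2$, making $Q_2$ positive there. This is false for large $k$.

So there are eigenpairs $(\mu_k,\Psi_k)$ with $Q_2(\Psi_k)\le0$. By \eqref{gardU} we can normalize $\int_0^\Lambda|\Psi_k|^2r\,dr=1$, and a subsequence converges weakly in $X_2$ to some $\Psi\ne0$ with $Q_2(\Psi)\le0$. Testing with a fixed $\Phi$ for which $\ip{S\Psi,\Phi}\ne0$ shows that $\mu_k$ converges. The limit solves the equation.

Finally, test $\mu B=(L_++4/r^2)A-4mB/r^2$ with $\chi^2B$, where $\chi$ is a cutoff supported in $(1,\infty)$ with $|\chi'|\le C/r$. This gives $|\mu|\,\|\chi B\|^2\le C(1+\|\chi B\|)$, with $C$ independent of the size of the support. So $B\in L^2$ if $\mu\ne0$.
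\end{proof}

\begin{proposition}\label{Pnonreal}
For small $\delta$ and every vortex $U$ for $q^\delta$, the number $\mu$ of Lemma~\ref{Lneg} is not real.
\end{proposition}

\begin{proof}
Suppose that $\mu$ is real along a sequence $\delta\to0$. Passing to the real or imaginary part, we may take $\Psi$ real. Normalize $\int_{1/16}^{r_3}|\Psi|^2r\,dr=1$.

\smallskip\noindent\emph{Passage to the limit.}
We have $W''=-1$ on $(r_2,r_3)$, and $W''=(2U-1)/\delta\ge1/(2\delta)$ beyond $r_3$. Also $B'=Ub'+pB/r$ and $8m|AB|\le2B^2+8m^2A^2$. So for pairs supported in $r\ge\frac1{16}$,
\[
Q_2\ge c\bigl(\|A'\|^2+\|B'\|^2+\|B/r\|^2\bigr)+\frac1{4\delta}\int_{r_3}^\infty A^2r\,dr-C\int_{1/16}^{r_3}A^2r\,dr .
\]
Apply \eqref{ims} with $\chi_0=1$ for $r\le\frac1{16}$ and $\chi_0=0$ for $r\ge\frac18$. Since $Q_2(\Psi)\le0$, the positive terms above are bounded for $\chi_1\Psi$, and the integral in Lemma~\ref{Lcore} is bounded for $\chi_0\Psi$. Hence $\Psi$ is bounded in $H^1$ on compact subsets of $[\frac1{16},\infty)$. A subsequence converges locally uniformly there. The limit is nonzero on $(\frac1{16},\varrho)$, and its component $A$ vanishes for $r\ge\varrho$.

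Testing the equation on $(\frac1{16},\varrho)$ shows that $\mu$ converges, to $\mu_0$ say. On $(r_2,r_3)$ the equations decouple, so the convergence extends in $C^1$ to compact subsets of $(0,\varrho)$ and to the Cauchy data at $r_3$. The limit satisfies
\begin{equation}\label{bessel}
\Bigl(-\Delta_r+\frac{(m\pm2)^2}{r^2}-1\Bigr)y_\pm=\mp\mu_0y_\pm\quad\text{on }(0,\varrho),\qquad A(\varrho)=0 .
\end{equation}

Both $y_\pm$ are regular at the origin. Indeed, let $p_0=\dot U_0/U_0=m+O(r^2)$. By Fatou's lemma, $B-mA/p_0$ and $\dot B+(2-p_0)B$ lie in $L^2(d\tau)$ near $r=0$. The first equals $-2y_++O(r^2)A$, which excludes the behavior $y_+\sim r^{-m-2}$. The second then excludes $y_-\sim r^{2-m}$ if $m>2$, and $y_-\sim\ln r$ if $m=2$.

We may assume that either $\mu\ne0$ for all $\delta$ in the sequence or $\mu=0$ for all of them.

\smallskip\noindent\emph{The case $\mu\ne0$.}
We show that in the limit $B(\varrho)=B'(\varrho)=0$. For $r>r_3$ we have $(-\Delta_r+U/\delta)(1-U)=m^2U/r^2$, so $1-U=O(r^{-2})$ for fixed $\delta$. Hence $\sqrt r\,\Psi$ solves a constant-coefficient system with an integrable perturbation. Its exponents $\nu$ satisfy $\nu^2(\nu^2-1/\delta)=\mu^2$. They are distinct: two are imaginary, and two are real with $\nu^2>1/\delta$. By Levinson's theorem \cite[chapter 3, Theorem 8.1]{CL}, there is a basis of solutions asymptotic to those of the unperturbed system. Since $\Psi\in L^2$, both $\Psi$ and $\Psi'$ are $O(e^{-r/\sqrt\delta})$.

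With $k=1/(2\sqrt\delta)$, the quantities
\[
M_A=\sup_{r\ge r_3}e^{k(r-r_3)}|A|,\qquad M_B=\sup_{r\ge r_3}e^{k(r-r_3)}(|B|+|B'|)
\]
are therefore finite. The second equation in \eqref{evp} gives $|B''|\le C(|B'|+|B|+|A|)$, uniformly in $\delta$. Integrating from infinity yields $M_B\le Ck^{-1}(M_A+M_B)$. In the first equation the potential is at least $2k^2$, so comparison with $e^{-kr}$ yields $M_A\le|A(r_3)|+Ck^{-2}M_B$. Thus $M_A$ is bounded and $M_B\to0$, as claimed.

It follows that $y_+(\varrho)=y_-(\varrho)=0$ and $y_+'(\varrho)=y_-'(\varrho)$. The common slope is nonzero, since the limit is nontrivial. So \emph{both} $y_+$ and $y_-$ are Dirichlet eigenfunctions in \eqref{bessel}.

We show this is impossible. On $(0,\varrho]$ we have $0\le p_0\le m$ and $rJ_{m-1}=(m+p_0)J_m>0$. The Bessel recurrences give
\[
\Bigl(-\Delta_r+\frac{(m-1+l)^2}{r^2}-1\Bigr)(r^lJ_{m-1})=\frac{2l}{m+p_0}\,r^lJ_{m-1}.
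\]
If a Schr\"odinger operator $\mathcal H$ satisfies $\mathcal Hf\ge\kappa f$ for some positive $f$, its Dirichlet eigenvalues are at least $\kappa$ (Barta's inequality). Taking $l=3$ gives $-\mu_0\ge3/m$. Taking $l=-1$ gives $\mu_0\ge-2/m$. These are incompatible.

\smallskip\noindent\emph{The case $\mu=0$.}
Now $y_\pm=c_\pm J_{m\pm2}$ on $(0,\varrho)$. The equation for $B$ has locally bounded coefficients, uniformly in $\delta$, so the limit $B$ is $C^1$ across $\varrho$. Beyond $\varrho$ it solves $\Delta_rB=4B/r^2$ with $B/r\in L^2$. So it is a multiple of $r^{-2}$ there, and $\varrho B'(\varrho)+2B(\varrho)=0$.

At $\varrho$ we have $\varrho J_{m\pm1}=mJ_m$. The recurrences then give
\[
\varrho B'+2B=mA-m(c_++c_-)J_m,\qquad J_{m+2}-J_{m-2}=4mJ_m/\varrho^2 .
\]
Since $A(\varrho)=0$, the first identity gives $c_-=-c_+$, and the second then gives $c_+=0$. This contradicts the nontriviality of the limit.
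\end{proof}

\subsection{Polynomial nonlinearities}

\begin{proof}[Proof of Theorem~\ref{Tunstable}]
Fix $\delta$ so small that Proposition~\ref{Pnonreal} holds for $2\le m\le M$. Let $h^\delta(\rho)=\delta^{-5}-q^\delta(\sqrt\rho)$ on $[0,4]$, and let $\rho_0$ be its maximum point. The function $(h^\delta)'(\rho)/(\rho_0-\rho)$ is nonnegative. Multiply it by a continuous cutoff that vanishes near the corners and equals $1$ at distance more than $1/n$ from them. Approximating the square root of the product, we find a polynomial $P_n$ whose square is within $1/n$ of the product on $[0,4]$. Define $h_n$ by
\[
h_n(0)=0,\qquad h_n'(\rho)=(\rho_0-\rho)\bigl(P_n(\rho)^2+1/n\bigr).
\]
Then (i) holds. Since $h_n\to-\infty$ at infinity, (ii) holds with
\begin{equation}\label{omstar}
\omega_*=\max_{\rho>0}\frac1\rho\int_0^\rho h_n .
\end{equation}

Suppose that for every $n$ the theorem fails with $h=h_n$ and $\varepsilon=1/n$. Then there are a focusing-defocusing $\tilde h_n$ within $1/n$ of $h_n$ in $C^1[0,4]$, a frequency $\omega_n$ within $1/n$ of its kink frequency, and a nodeless wave $w_n$ with no eigenvalue in $\Re\lambda>1/n$. We may assume the spin $m\in[2,M]$ is fixed.

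Formula \eqref{omstar} holds for any focusing-defocusing nonlinearity. On $[0,4]$ the averages of $\tilde h_n$ converge uniformly to those of $h^\delta$, whose maximum is $\delta^{-5}$. Beyond $\rho=4$ we have $\tilde h_n\le\tilde h_n(4)<\delta^{-5}$. Therefore $\omega_n\to\delta^{-5}$, and $\omega_n-\tilde h_n(s^2)\to q^\delta$ in the sense of section 2.

By Lemma~\ref{Lstruct}, a subsequence of $w_n$ converges to a vortex for $q^\delta$. By Lemma~\ref{Lneg} and Proposition~\ref{Pnonreal}, this vortex has a nonreal eigenvalue $\mu_0$ with eigenfunction in $H_2$. By Proposition~\ref{Pinst}, $w_n$ has eigenvalues with $\Re\lambda\to|\Im\mu_0|>0$. This is a contradiction.
\end{proof}

\section{Discussion}

The heuristic argument for the conjecture in \cite{PW} is that a wave of large spin is assembled from constant states and kinks, all of which are stable. For a fixed nonlinearity the core of a vortex of large degree is indeed a bubble bounded by a kink. It resembles a hollow vortex with surface tension \cite{WC,Nie}, and the term $(j-1)^2r^2Y\xi^2$ in \eqref{star} can be read as the restoring energy of its boundary.

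For a fixed spin, however, the core need not be a bubble. The nonlinearity of section 5 has a high, thin potential barrier at small amplitude. The resulting surface tension shrinks the empty part of the core almost to a point, and the rest of the core is that of a defocusing medium. It has a splitting mode of negative energy. Proposition~\ref{Pnonreal} shows that this mode cannot avoid coupling to sound in the surrounding liquid.

The proof of Proposition~\ref{Pstab} treats each $j$ separately. By \eqref{highj} it therefore shows that for $|m|=1$ and any focusing-defocusing $h$, an instability near $\omega_*$ can only have $j=0$. So the splitting instability of Theorem~\ref{Tunstable} has no counterpart for spin one.

We have not estimated $m_0$ or $\omega_*-\omega_m$. In particular, Theorem~\ref{Tstable} does not decide the individual cases $|m|\le5$ computed in \cite{PW} for the cubic-quintic equation, and Theorem~\ref{Tunstable} is not in conflict with them. Nor do we claim nonlinear stability, which may fail through the resonances studied in \cite{CM}.

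\appendix
\section{Two proofs}

\subsection{Existence of nodeless waves}\label{exist}

We adapt the constrained minimization of \cite{BGK}. Let $0<\omega<\omega_*$, so that $W(a_*)<0$. Minimize $\mathcal D(w)=\|w'\|^2+m^2\|w/r\|^2$ over nonzero $w\in L^2$ with $\int W(w)r\,dr\le0$. The constraint is met by functions equal to $a_*$ on a large annulus. By dilation we may take $\|w\|=1$ along a minimizing sequence.

The bounds $w^2\le\mathcal D/m$ and $rw^2\le2\|w\|\|w'\|$ show that the integral of $W(w)-\frac12\omega w^2=O(w^4)$ passes to the weak limit. This integral is at most $-\omega/2$. So the limit is nonzero and admissible, and it is a minimizer, which we may take nonnegative. It solves $-\Delta_rw+m^2w/r^2+\kappa q(w)w=0$ with a multiplier $\kappa\ge0$, and $\kappa>0$ because $\mathcal D(w)>0$. A dilation gives a solution of \eqref{prof}, which is positive by uniqueness for the initial-value problem.

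\subsection{Proof of Lemma \ref{Lgard}}\label{pfgard}

The potentials $W''(w)$ and $q(w)$ are bounded. So for pairs supported in a fixed interval $(0,\Lambda+1]$ we have $Q_j\ge c\|\Psi\|_{H_j}^2-C\|\Psi\|^2$. By \eqref{ims}, it suffices to prove the lemma without its last terms for test functions supported in $r>\Lambda$, with $\Lambda$ large and fixed. Put $b=B/w$ and $\cB=\|wb'\|^2+\|B/r\|^2$. Then
\[
Q_j\ge\ip{(L_++j^2/r^2)A,A}+\cB-4mj|\ip{A,B/r^2}| .
\]
For a vortex, $W''(U)\ge c$ on $r>\Lambda$, and $|\ip{A,B/r^2}|\le\Lambda^{-1}\|A\|\cB^{1/2}$. This proves \eqref{gardU}.

Now let $w=w_n$. We first show that for large $n$,
\begin{equation}\label{gap}
\ip{L_+\hat A,\hat A}\ge c\|\hat A\|_{H^1}^2
\end{equation}
whenever $\hat A$ is supported in $r>\Lambda_0$ and orthogonal to $Z$. If not, take a sequence of unit $H^1$ norm along which the left side has nonpositive upper limit. By \eqref{convex}, a subsequence of $\sqrt R\,\hat A(R+\cdot)$ converges, locally weakly in $H^1$, to a nonzero $f\in H^1(\R)$ with $\int(|f'|^2+W''(\phi)|f|^2)\le0$. By Lemma~\ref{Lstruct}(d), $\int f\phi'=0$. But $\phi'$ has one sign and is annihilated by $-\partial^2+W''(\phi)$, so it is the ground state of that operator. This contradiction proves \eqref{gap}.

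By \eqref{deriv} and Lemma~\ref{Lstruct},
\[
\|(L_++r^{-2})Z\|\le CR^{-2},\qquad\|Z/r\|^2=\frac{T+o(1)}R,\qquad\|Z/r^2\|\le CR^{-3/2}.
\]
Expanding $A=\gamma Z+\hat A$, we obtain
\[
\ip{(L_++j^2/r^2)A,A}\ge(c-C\Lambda^{-2})\|\hat A\|_{H^1}^2+\bigl((j^2-1)T+o(1)\bigr)\frac{|\gamma|^2}R-CR^{-3/2}|\gamma|\,\|\hat A\| .
\]
For the coupling term, $|\ip{\hat A,B/r^2}|\le\Lambda^{-1}\|\hat A\|\cB^{1/2}$, and an integration by parts gives
\[
|\ip{Z,B/r^2}|=\frac12\Bigl|\int w^2\bigl(\zeta b/r\bigr)'\,dr\Bigr|\le C\cB^{1/2}\Bigl(\int_{R/2}^\infty\frac{w^2}{r^3}\,dr\Bigr)^{1/2}\le\frac CR\,\cB^{1/2}.
\]
Choose $\Lambda$ large and then $n$ large. Young's inequality absorbs the cross terms and leaves
\[
Q_j\ge c\bigl(\|\hat A\|_{H^1}^2+\cB\bigr)+(j^2-2)T|\gamma|^2/R .
\]
This proves \eqref{gard}.\qed

\begin{thebibliography}{99}

\bibitem{AS} I. Aranson and V. Steinberg, Stability of multicharged vortices in a model of superflow, Phys. Rev. B 53 (1996), 75--78.

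\bibitem{BGK} H. Berestycki, T. Gallou\"et and O. Kavian, \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan, C. R. Acad. Sci. Paris S\'er. I 297 (1983), 307--310.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{CM} S. Cuccagna and M. Maeda, On orbital instability of spectrally stable vortices of the NLS in the plane, arXiv:1508.03146.

\bibitem{CPV} S. Cuccagna, D. Pelinovsky and V. Vougalter, Spectra of positive and negative energies in the linearized NLS problem, Comm. Pure Appl. Math. 58 (2005), 1--29.

\bibitem{DY} T. A. Davydova and A. I. Yakimenko, Stable multiple-charged localized optical vortices in cubic-quintic nonlinear media, arXiv:physics/0308079.

\bibitem{dPFK} M. del Pino, P. Felmer and M. Kowalczyk, Minimality and nondegeneracy of degree-one Ginzburg-Landau vortex as a Hardy's type inequality, Int. Math. Res. Not. (2004), 1511--1527.

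\bibitem{dP} M. del Pino, Y. Liu, M. Musso, J. Wei and W. Yang, Nondegeneracy and Morse index of Ginzburg-Landau vortices, arXiv:2608.04976.

\bibitem{GC} L. Giacomelli and I. Carusotto, Ergoregion instabilities in rotating two-dimensional Bose-Einstein condensates, Phys. Rev. Research 2 (2020), 033139.

\bibitem{Gr} M. Grillakis, Analysis of the linearization around a critical point of an infinite dimensional Hamiltonian system, Comm. Pure Appl. Math. 43 (1990), 299--333.

\bibitem{IW} J. Iaia and H. Warchall, Encapsulated-vortex solutions to equivariant wave equations: existence, SIAM J. Math. Anal. 30 (1999), 118--139.

\bibitem{Li} Y. Li, Z. Chen, Z. Luo, C. Huang, H. Tan, W. Pang and B. A. Malomed, Two-dimensional vortex quantum droplets, Phys. Rev. A 98 (2018), 063602.

\bibitem{Mir} P. Mironescu, On the stability of radial solutions of the Ginzburg-Landau equation, J. Funct. Anal. 130 (1995), 334--344.

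\bibitem{Miz} T. Mizumachi, Instability of vortex solitons for 2D focusing NLS, Adv. Differential Equations 12 (2007), 241--264.

\bibitem{Nie} L. Niebel, Global rigidity of two-dimensional bubbles, arXiv:2510.17557.

\bibitem{OS} Yu. N. Ovchinnikov and I. M. Sigal, Ginzburg-Landau equation I. Static vortices, CRM Proc. Lecture Notes 12 (1997), 199--220.

\bibitem{PW} R. L. Pego and H. A. Warchall, Spectrally stable encapsulated vortices for nonlinear Schr\"odinger equations, J. Nonlinear Sci. 12 (2002), 347--394; arXiv:nlin/0108009.

\bibitem{QM} M. Quiroga-Teixeiro and H. Michinel, Stable azimuthal stationary state in quintic nonlinear optical media, J. Opt. Soc. Am. B 14 (1997), 2004--2009.

\bibitem{Tow} I. Towers et al., Stability of spinning ring solitons of the cubic-quintic nonlinear Schr\"odinger equation, Phys. Lett. A 288 (2001), 292--298.

\bibitem{WC} R. Wegmann and D. Crowdy, Shapes of two-dimensional bubbles deformed by circulation, Nonlinearity 13 (2000), 2131--2141.

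\end{thebibliography}

\end{document}
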